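# Exact-weight paths and cycles below the separator bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abboud and Lewi (2013) solved Exact-Weight-$H$ in time $\tilde O(n^{\gamma(H)})$, where $\gamma(H)$ is a separator parameter of the pattern $H$. We improve this by a polynomial factor for every even-order path on at least four vertices, every odd cycle of length at least five, and a general class of further patterns. In particular, Exact-Weight 4-Path takes time $O(n^{3-\varepsilon})$ and Exact-Weight 5-Cycle takes time $O(n^{4-\varepsilon})$. The latter answers the first open question of Abboud and Lewi. Exact Triangle, 3SUM and odd $k$-SUM, which received polynomial speedups in 2026, all reduce to these path problems. No converse reduction was known.

## 1. Introduction

Fix a graph $H$ on $k$ vertices. In **Exact-Weight-$H$** we are given an edge-weighted graph on $n$ vertices and a target. We must decide whether some copy of $H$, not necessarily induced, has total weight equal to the target.

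All input numbers are integers of absolute value $n^{O(1)}$; Section 6 treats longer weights. We use a word RAM with $\Theta(\log n)$-bit words. Our algorithms are randomized, have no false positives, and are correct with high probability. The notation $\tilde O,\tilde\Omega$ hides polylogarithmic factors.

### Previous results

A *separator* of $H$ is a partition $(S,H_1,H_2)$ of its vertices with no edge between $H_1$ and $H_2$. Abboud and Lewi [1] gave an $\tilde O(n^{\gamma(H)})$-time algorithm, where
$$\gamma(H)=\min_{(S,H_1,H_2)}\bigl(|S|+\max(|H_1|,|H_2|)\bigr).$$
They reduced $(k+1)$-SUM to the $k$-vertex path, and Exact Triangle to the 4-vertex path. They asked whether the 5-cycle admits an $O(n^{4-\varepsilon})$ algorithm.

In 2026, Alman and Vassilevska Williams [2] obtained polynomial speedups for 3SUM, APSP, Exact Triangle and exact-weight cliques. Chan, Itakura, Ma and Yu [3] solved $k$-SUM in time $O(n^{\lceil k/2\rceil-\varepsilon_k})$ for odd $k$. The exponent of 3SUM has since been lowered to 1.921 [4].

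Through the reductions in [1], these results speed up some other patterns, including stars and matchings with an odd number of edges, at least three. For paths and cycles the known reductions point in the wrong direction. Faster algorithms exist for small weights [5]. For general weights, to our knowledge, the separator bound has remained the best bound for every path and cycle on at least four vertices.

### New results

**Theorem 1.** For every integer $t\ge1$ there is $\varepsilon_t>0$ with the following property. Suppose a $k$-vertex graph $H$ has disjoint vertex sets $X,Y$, each of size $t+1$, with at most one edge between them. Then Exact-Weight-$H$ can be solved in time $O(n^{k-t-\varepsilon_t})$.

**Corollary 2.** For each of the following patterns, the new bound holds for some $\varepsilon>0$ depending on the pattern.

| Pattern | Previous exponent [1] | New exponent |
|---|---|---|
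| Path on 4 vertices | $3$ | $3-\varepsilon$ |
| Cycle on 5 vertices | $4$ | $4-\varepsilon$ |
| Path on $k\ge4$ vertices, $k$ even | $k/2+1$ | $k/2+1-\varepsilon$ |
| Cycle on $k\ge5$ vertices, $k$ odd | $(k+3)/2$ | $(k+3)/2-\varepsilon$ |

Moreover, time $O(n^{\gamma(H)-\varepsilon})$ suffices for every tree $H$ on at least three vertices that has an optimal separator with $\lvert H_1\rvert\ne\lvert H_2\rvert$.

The second question in [1] asks for a subcubic reduction from the 4-path to the 3-star. Corollary 2 settles it in a degenerate way: no oracle calls are needed.

Theorem 1 follows from a faster algorithm for a set problem whose straightforward solution takes time $\tilde O(Nn^2)$.

**Theorem 3 (shifted membership).** For every integer $t\ge1$ there is $\varepsilon_t\in(0,1)$ with the following property. Let $N=n^t$. We are given sets of integers $S_1,\dots,S_n,T_1,\dots,T_n$, each of size at most $N$, and an $n\times n$ integer matrix $(w_{cd})$. In time $O(Nn^{2-\varepsilon_t})$ we can decide, for every $c$ and every $s\in S_c$, whether
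$$s\in\bigcup_{d=1}^n\,(w_{cd}+T_d).$$

**Scope.** Our constants $\varepsilon_t$ are extremely small, and we do not improve the numerical exponents of 3SUM or APSP. We do not improve even cycles or odd-order paths. By [1], an improvement for a path of odd order $k\ge5$ would refute the $(k+1)$-SUM conjecture. To our knowledge, that conjecture is open for an even number of summands.

### Method and credit

Following [3], we hash integers to digit vectors, multiply polynomials by evaluation, and interpolate only the wanted coefficients. For 3SUM, each evaluation point costs one multiplication. In Theorem 3, each point costs a matrix–vector product, and the matrix changes with the point. This cost cancels the saving.

Our new step removes the obstacle. We write each shift as a combination of a few fixed operators, plus an operator supported on few evaluation points. The fixed operators combine into one thin matrix product, to which the algorithm of [2] applies. The remainder is sparse enough to list explicitly.

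The decomposition (Lemma 8) adapts the interpolation idea behind the non-rigidity results of Alman and Williams [6]. Its error exponent is independent of the digit alphabet, which lets us pay for avoiding carries.

Lemma 4 is from [7] and Lemma 5 is from [2]. Lemmas 6, 7 and 9 adapt the approach of [3], and Proposition 10 is a form of their unbalanced 3SUM result. We prove all of them here.

## 2. Two known tools

Throughout, $n$ is sufficiently large, and $\mathbb F$ is a prime field with $n<|\mathbb F|\le n^{O(1)}$. Sparse arrays are stored in search trees.

**Lemma 4 (trimmed transform [7]).** Let $(\Gamma,\preceq)$ be a fixed finite poset. Let $K\in\mathbb F^{\Gamma\times\Gamma}$ satisfy $K(a,a')=0$ unless $a'\preceq a$. For $Q\subseteq\Gamma^L$, let ${\downarrow}Q$ be its down-closure in the coordinatewise order. In time $|{\downarrow}Q|\operatorname{poly}(L)$ we can list ${\downarrow}Q$ and, given $f$ on ${\downarrow}Q$, compute $K^{\otimes L}f$ on ${\downarrow}Q$.

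*Proof.* List ${\downarrow}Q$ by a graph search that lowers one coordinate at a time. Then apply $K$ to one coordinate at a time. Each new value at a point of ${\downarrow}Q$ depends on $O(1)$ old values, all at points of ${\downarrow}Q$. ∎

**Lemma 5 (selected entries of a thin product [2]).** For every $\kappa>0$ there is $\delta>0$ such that the following holds. Let $\Phi\in\mathbb F^{M_1\times D}$ and $\Psi\in\mathbb F^{D\times M_2}$, where $n\le M_1,M_2\le n^{O(1)}$ and $D\le n^{1/100}$. Any given set of at most $M_1M_2n^{-\kappa}$ entries of $\Phi\Psi$ can be computed in time $\tilde O(M_1M_2n^{-\delta})$.

*Proof.* We use Schönhage's identity [8]. Take left variables $x_1,x_2,x_3,u_{ab}$ and right variables $y_1,y_2,y_3,v_{ab}$, where $a,b\in\{1,2\}$. Extend $u$ to a $3\times3$ array with zero third column and zero column sums. Extend $v$ to a $3\times3$ array with zero third row and zero row sums. Define ten products
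$$P_{ab}=(x_a+u_{ab})(y_b+v_{ab})\quad(1\le a,b\le3),\qquad P_*=-\Bigl(\sum_a x_a\Bigr)\Bigl(\sum_b y_b\Bigr).$$
Define ten outputs
$$O_{ab}=P_{ab},\qquad O_*=P_*+\sum_{a,b\le3}P_{ab}=\sum_{a,b\le2}u_{ab}v_{ab}.$$
The map $K$ from products to outputs satisfies the hypothesis of Lemma 4, for the poset in which $*$ lies above nine incomparable symbols.

Put
$$h=\lceil\log_4 n^{1/100}\rceil,\qquad \ell=19h,\qquad g=\Bigl\lfloor\tbinom{\ell}{h}^{1/2}\Bigr\rfloor,\qquad M_0=g\,3^{\ell-h}.$$
Then $M_0^2\le10^\ell=O(n^{1/3})$. Pad $D$ to $4^h$. Split the rows of $\Phi$ and the columns of $\Psi$ into bands of size $M_0$, padding with zeros. Split each band into $g$ blocks of size $3^{\ell-h}$. Fix distinct $h$-subsets $I_{ij}\subseteq\{1,\dots,\ell\}$ for $1\le i,j\le g$.

*Encoding.* For each row band, form an array indexed by length-$\ell$ strings of left variables. If the $u$-positions of a string are exactly $I_{ij}$, its $x$-symbols name a row of block $i$, and its $u$-symbols name one of the $4^h$ inner indices. Store that entry of $\Phi$ there. Store zero at all other strings. Treat each column band in the same way, using block $j$ for $I_{ij}$.

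To each array apply the $\ell$-th Kronecker power of the $10\times7$ matrix of left, respectively right, linear forms. Working one coordinate at a time, this takes total time $\tilde O((M_1+M_2)10^\ell)=\tilde O(M_1M_2n^{-2/3})$.

*Decoding.* Fix a row band and a column band. Let $f$ be the pointwise product of their encoded arrays. Any single value of $f$ is available in constant time.

Consider $K^{\otimes\ell}f$ at a string whose stars are exactly $I_{ij}$. The formula for $O_*$ forces contributing input strings to have matching $u$- and $v$-symbols on $I_{ij}$. Nonzero input entries have exactly $h$ such symbols, so all other positions hold $x$- and $y$-symbols. At those positions, $O_{ab}$ selects $x_ay_b$. The value is therefore an entry of the product of row block $i$ and column block $j$. Every entry arises in this way.

*Cost.* Apply Lemma 4 to the set $Q$ of wanted strings for this pair of bands. There are $C_r=\binom\ell r9^{\ell-r}$ strings with $r$ stars. We have $C_h\le4M_0^2$, and
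$$C_{r-1}/C_r=9r/(\ell-r+1)<1/2\qquad(1\le r\le h).$$
So for $\theta\in(0,1)$, at most $8\cdot2^{-\theta h}M_0^2$ strings have at most $(1-\theta)h$ stars.

Each wanted string lies above at most $\sum_{r\le\theta h}\binom hr9^r\le(9e/\theta)^{\theta h}$ of the remaining strings. This is at most $n^{\kappa/2}$ for a sufficiently small constant $\theta$. Summing over pairs of bands gives time $\tilde O\bigl(M_1M_2(2^{-\theta h}+n^{-\kappa/2})\bigr)$. ∎

## 3. Digit vectors and shifts

Fix an integer $B\ge2$ and write $[B]=\{0,\dots,B-1\}$. Let $L=\Theta(\log n)$ be a multiple of $B$, and put $U=B^L$. For a vector $y$ write $|y|=\sum_l y_l$. Vectors are compared coordinatewise.

Let $Z\subseteq[B]^L$ consist of the vectors in which every digit occurs exactly $L/B$ times. Every $z\in Z$ has $|z|=R:=L(B-1)/2$. The balanced multinomial coefficient is the largest one, so
$$|Z|\ge U/(L+1)^B=\tilde\Omega(U).$$

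Write $(y)_a=\prod_l y_l(y_l-1)\cdots(y_l-a_l+1)$. For $f:[B]^L\to\mathbb F$ define
$$\hat f(y)=\sum_a f(a)\,(y)_a,\qquad (\Delta f)(z)=\sum_{y\le z}f(y)\prod_l\frac{(-1)^{z_l-y_l}}{y_l!\,(z_l-y_l)!}.$$
Note that $(y)_a=0$ unless $a\le y$. Both maps are thus Kronecker powers of triangular matrices, and Lemma 4 applies to them. In particular, either can be computed on all of $[B]^L$ in time $\tilde O(U)$.

**Lemma 6.** Let $a,a',z\in[B]^L$ satisfy $|a|+|a'|=|z|$, and let $P(y)=(y)_a(y)_{a'}$. Then $(\Delta P)(z)$ is $1$ if $a+a'=z$, and is $0$ otherwise.

*Proof.* The polynomial $P$ is $y^{a+a'}$ plus monomials of smaller total degree. In coordinate $l$, the functional $P\mapsto(\Delta P)(z)$ takes the $z_l$-th finite difference at zero and divides by $z_l!$. It maps $y^z$ to $1$, and maps $y^r$ to $0$ whenever some $r_l<z_l$. Every $r\ne z$ with $|r|\le|z|$ has such a coordinate. ∎

**Lemma 7.** For every $\beta>0$ there is $\delta=\delta(\beta,B)>0$ such that every $Q\subseteq Z$ with $|Q|\le e^{-\beta L}U$ satisfies $|{\downarrow}Q|\le2e^{-\delta L}U$.

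*Proof.* Let $\theta\in(0,1)$. By Hoeffding's inequality, at most $e^{-2\theta^2L/B^2}U$ vectors $y\in[B]^L$ have $|y|\le R-\theta L$.

Every other element of ${\downarrow}Q$ equals $z-r$ for some $z\in Q$ and $r\ge0$ with $|r|<\theta L$. The number of such $r$ is at most
$$\theta^{-\theta L}\sum_{r\ge0}\theta^{|r|}=\Bigl(\frac{\theta^{-\theta}}{1-\theta}\Bigr)^L.$$
For small enough $\theta$ this is at most $e^{\beta L/2}$. These other elements then number at most $e^{-\beta L/2}U$. ∎

By Lemma 6, shifting by $a$ corresponds to multiplying by the function $y\mapsto(y)_a$. We now decompose these functions.

**Lemma 8 (shift decomposition).** Fix $\tau\in(0,1)$. There is a family $(\varphi_\sigma)_{\sigma\in\Sigma}$ of functions on $[B]^L$, each computable in time $O(L)$, with $|\Sigma|=O(2^LU^{2\tau})$ and the following property. For every $a\in[B]^L$,
$$(y)_a=\sum_{\sigma\in\Sigma}g_a(\sigma)\varphi_\sigma(y)+E_a(y)\qquad\text{for all }y\in[B]^L,$$
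where $E_a$ has $O(e^{-\tau^2L/2}U)$ nonzero values. Given $a$, we can compute $g_a$ and list the nonzero values of $E_a$ in time $\tilde O(|\Sigma|+e^{-\tau^2L/2}U)$.

*Proof.* Put $J=\lfloor2\tau L\rfloor+2B^2$. Let $\Sigma$ be the set of assignments of digits to at most $J$ coordinates. Let $\varphi_\sigma(y)$ indicate that $y$ agrees with $\sigma$. Then $|\Sigma|\le2^LB^J=O(2^LU^{2\tau})$.

Fix $a$. For $i,j\in[B]$ define
$$L_j=\#\{l:a_l=j\},\qquad k_{ij}(y)=\#\{l:y_l=i,\ a_l=j\}.$$
The value $(y)_a$ depends only on the count matrix $(k_{ij}(y))$. Call $y$ *typical* if
$$\sum_{i,j}\bigl|k_{ij}(y)-L_j/B\bigr|\le\tau L.$$

*Few vectors are atypical.* The left side is the maximum, over sign matrices $\eta\in\{\pm1\}^{B\times B}$, of $\sum_{i,j}\eta_{ij}(k_{ij}(y)-L_j/B)$. For fixed $\eta$ and uniform $y$, this expression equals $\sum_l\eta_{y_l,a_l}$ minus its expectation. The $L$ summands are independent and lie in $[-1,1]$. By Hoeffding's inequality and a union bound, the fraction of atypical vectors is at most $2^{B^2}e^{-\tau^2L/2}$.

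*Interpolation on typical vectors.* List the integers as $\lambda_0,\lambda_1,\lambda_2,\ldots=0,1,-1,2,-2,\ldots$. An integer $x$ has index at most $2|x|$ in this list. Put $x_{ij}(y)=k_{ij}(y)-\lfloor L_j/B\rfloor$. For typical $y$ we have $\sum_{i,j}|x_{ij}(y)|\le\tau L+B^2$. Hence $x(y)$ lies in
$$\mathcal G=\bigl\{(\lambda_{r_{ij}})_{i,j}\ :\ r\in\mathbb Z_{\ge0}^{B\times B},\ |r|\le J\bigr\}.$$

Consider the Newton polynomials
$$\prod_{i,j}\ \prod_{0\le u<r_{ij}}(x_{ij}-\lambda_u),\qquad |r|\le J.$$
The polynomial indexed by $r$ vanishes at the point indexed by $r'$ unless $r\le r'$. It is nonzero there when $r=r'$, because $\lambda_0,\dots,\lambda_J$ are distinct in $\mathbb F$. The evaluation matrix is therefore triangular and invertible. So every function on $\mathcal G$ agrees with a polynomial of total degree at most $J$.

In particular, some polynomial $G$ of degree at most $J$ satisfies $G(x(y))=(y)_a$ for all typical $y$. Since $B$ is constant, $|\mathcal G|=\operatorname{poly}(L)$, and we find $G$ by linear algebra in time $\operatorname{poly}(L)$.

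*Expansion.* Each $x_{ij}(y)$ is an affine combination of indicators $\mathbf 1[y_l=i]$. A product of at most $J$ digit indicators is either zero or some $\varphi_\sigma$. Expand each of the $\operatorname{poly}(L)$ monomials of $G$ one affine factor at a time, collecting terms after each step. This gives $G(x(y))=\sum_\sigma g_a(\sigma)\varphi_\sigma(y)$ in time $\tilde O(|\Sigma|)$.

Finally, $E_a(y):=(y)_a-G(x(y))$ vanishes on typical vectors. To list the atypical vectors, enumerate the $\operatorname{poly}(L)$ atypical count matrices. For each, generate all arrangements of the prescribed digits within each set $\{l:a_l=j\}$. Generating a vector and evaluating $E_a$ on it takes time $\operatorname{poly}(L)$. ∎

## 4. From integers to digit vectors

### Parameters

Fix $t\ge1$ and let $N=n^t$. Set
$$\tau=\frac1{1000t},\qquad\beta=\frac{\tau^2}{8}.$$
Then choose a constant $B$ divisible by the integer $1/\beta$ and satisfying $B^\tau\ge2e^{2\beta}/\beta$. Put $b=\beta B$.

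Let $L$ be the least multiple of $B$ with $(Be^{-\beta})^L\ge N$. Then $L=\Theta(\log n)$. Since $e^\beta\le\sqrt B$,
$$N\le e^{-\beta L}U=O(N),\qquad n\le U=O(N^2).\tag{1}$$

For $z\in Z$, the number of $a\in[b]^L$ with $a\le z$ is
$$\prod_l\min(b,z_l+1)=\bigl(b!\,b^{B-b}\bigr)^{L/B}\ge b^Le^{-\beta L},$$
where we used $b!\ge(b/e)^b$. Let $\rho$ be the most frequent value of $|a|$ among these vectors, and let $\nu$ be its frequency. By symmetry, the same $\rho$ and $\nu$ work for all $z\in Z$. Dynamic programming finds them in time $\operatorname{poly}(L)$. We have
$$\frac{b^Le^{-\beta L}}{bL}\le\nu\le U.\tag{2}$$

Define
$$A=\{a\in[b]^L:|a|=\rho\},\qquad A'=\{a'\in[B]^L:|a'|=R-\rho\}.$$
Every $z\in Z$ has exactly $\nu$ representations $z=a+a'$ with $(a,a')\in A\times A'$.

Finally, set
$$m=\Bigl\lfloor\frac{U^2}{N\nu\log^2n}\Bigr\rfloor.$$
By (1) and (2), $U^2/(N\nu)\ge e^{\beta L}$. Hence $m\ge1$, and
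$$\frac{U^2}{m\nu}=\tilde O(N),\qquad \frac{m\,b^L}{U}\le\frac UN\cdot\frac{b^L}{\nu}=\tilde O(e^{2\beta L}).\tag{3}$$
Since $b^L/U=\beta^L$, the family $\Sigma$ of Lemma 8 satisfies
$$m|\Sigma|=\tilde O\bigl((2e^{2\beta}/\beta)^LU^{2\tau}\bigr)=\tilde O(U^{3\tau})=\tilde O(n^{0.006}).$$
So for large $n$,
$$m|\Sigma|\le n^{1/100}.\tag{4}$$

### A random trial

Identify $[B]^L$ with the integers in $[0,U)$ by base-$B$ expansion. A *trial* chooses a uniform prime $p\in(U,2U]$ and independent uniform $\xi,\alpha,\alpha'\in\mathbb Z_p$. It defines
$$h_1(w)=(\xi w+\alpha)\bmod p,\qquad h_2(x)=(\xi x+\alpha')\bmod p,\qquad h_3(s)=(\xi s+\alpha+\alpha')\bmod p.$$
We say that $s$ *catches* the pair $(w,x)$ if $h_1(w)\in A$, $h_2(x)\in A'$, $h_3(s)\in Z$, and $h_1(w)+h_2(x)=h_3(s)$ as digit vectors.

Call a set $\Pi$ of integer pairs *admissible* if:

- it has at most $mN$ pairs, with entries of absolute value $n^{O(1)}$;
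- it has at most $N$ distinct first coordinates;
- each first coordinate occurs in at most $N$ pairs.

**Lemma 9.** Let $\Pi$ be admissible, and let $s=w_0+x_0$ for some $(w_0,x_0)\in\Pi$. With probability $\tilde\Omega(\nu/U)$, the number $s$ catches $(w_0,x_0)$ and catches no $(w,x)\in\Pi$ with $w+x\ne s$.

*Proof.* Call $(w,x)\in\Pi$ *false* if $w+x\ne s$ but $w+x\equiv s\pmod p$. Call $p$ *good* if there are at most $U/(4\nu)$ false pairs and none of them has $w\equiv w_0\pmod p$.

A nonzero integer of absolute value $n^{O(1)}$ has $O(1)$ prime factors exceeding $U$. So $p$ divides it with probability $O(\log n/U)$. The expected number of false pairs is therefore $O(mN\log n/U)=O(U/(\nu\log n))$. By Markov's inequality, the first condition fails with probability $o(1)$.

If the second condition fails, then $p$ divides $w-w_0$ for some first coordinate $w\ne w_0$, or $p$ divides $x-x_0$ for some $(w_0,x)\in\Pi$ with $x\ne x_0$. There are at most $2N$ such differences. This has probability $O(N\log n/U)=o(1)$ by (1).

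Fix a good $p$. Fix $(a,a')\in A\times A'$ with $z=a+a'\in Z$. The event that $h_1(w_0)=a$ and $h_2(x_0)=a'$ has probability $p^{-2}$. Condition on it. Then $\xi$ is still uniform. The addition $a+a'$ has no carries, so $h_3(s)=z$, and $s$ catches $(w_0,x_0)$.

If $\xi\ne0$, every caught pair satisfies $w+x\equiv s\pmod p$. For a false pair, $h_1(w)\equiv a+\xi(w-w_0)$ is uniform in $\mathbb Z_p$. To be caught, it must be one of the $\nu$ members of $A$ below $z$. The conditional probability of catching any pair with $w+x\ne s$ is thus at most
$$\frac1p+\frac{U}{4\nu}\cdot\frac\nu p\le\frac12.$$

The $|Z|\nu$ choices of $(a,a')$ give disjoint events. The success probability is therefore $\Omega(|Z|\nu/U^2)=\tilde\Omega(\nu/U)$. ∎

### The test

We use the second-moment test from [3]. For $s$ with $h_3(s)\in Z$, define six *moments*
$$\mu_{ij}=\sum_{(w,x)\in\Pi\text{ caught by }s}w^ix^j\qquad(i,j\ge0,\ i+j\le2).$$
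They determine the sum of $(w+x-s)^2$ over the caught pairs. **Accept $s$** if $\mu_{00}>0$ and this sum is zero.

An accepted $s$ always equals $w+x$ for some $(w,x)\in\Pi$. Conversely, by Lemma 9, any such $s$ is accepted with high probability in at least one of $\tilde O(U/\nu)$ independent trials.

The moments have absolute value $n^{O(1)}$. We choose $|\mathbb F|$ larger than twice this bound, so it suffices to compute them in $\mathbb F$.

## 5. Proof of Theorem 3

Choose an integer $\Lambda=n^{O(1)}$ with $\Lambda>2\max|w_{cd}|$. Replace $w_{cd}$ by $w_{cd}+d\Lambda$ and $T_d$ by $T_d-d\Lambda$. This preserves all answers and makes the entries in each row of $w$ distinct.

Split the column indices into $O(n/m)$ groups of size at most $m$. Fix a group $I$. For every row $c$, the set
$$\Pi_c=\{(w_{cd},x):d\in I,\ x\in T_d\}$$
is admissible.

**Claim.** For some constant $\delta>0$, the moments of one trial can be computed in expected time $\tilde O(n^{1-\delta}U)$, simultaneously for all $c$ and all $s\in S_c$ with $h_3(s)\in Z$.

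*Proof.* Hashing the relevant numbers takes time $\tilde O(nN)$, which is $\tilde O(nUe^{-\beta L})$. Let $Q_c=h_3(S_c)\cap Z$. Then $|Q_c|\le e^{-\beta L}U$ by (1).

For $d\in I$, call $(c,d)$ *active* if $a_{cd}:=h_1(w_{cd})$ belongs to $A$. Each $h_1(w_{cd})$ is uniform modulo $p$. By (3), the expected number of active pairs is at most
$$nm\,b^L/U=\tilde O(ne^{2\beta L}).\tag{5}$$

Fix one of the six pairs $(i,j)$. For $d\in I$ and $a'\in A'$ put
$$f_d(a')=\sum_{x\in T_d:\ h_2(x)=a'}x^j,$$
and let $f_d$ vanish outside $A'$. Define
$$P_c(y)=\sum_{d:\ (c,d)\text{ active}}w_{cd}^{\,i}\,(y)_{a_{cd}}\,\hat f_d(y).$$
Members of $A$ and $A'$ have digit sums $\rho$ and $R-\rho$. So Lemma 6 and linearity show that the moment $\mu_{ij}$ of $s$, with respect to $\Pi_c$, is $(\Delta P_c)(h_3(s))$. It remains to compute $\Delta P_c$ on $Q_c$ for every $c$.

Substitute the decomposition of Lemma 8 for each $(y)_{a_{cd}}$. This gives
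$$(\Delta P_c)(z)=(\Phi\Psi)[c,z]+(\Delta F_c)(z),\tag{6}$$
where the inner index of the product ranges over $I\times\Sigma$, and
$$\Phi[c,(d,\sigma)]=\begin{cases}w_{cd}^{\,i}\,g_{a_{cd}}(\sigma)&\text{if }(c,d)\text{ is active},\\0&\text{otherwise},\end{cases}$$
$$\Psi[(d,\sigma),z]=\bigl(\Delta(\varphi_\sigma\hat f_d)\bigr)(z),$$
$$F_c(y)=\sum_{d:\ (c,d)\text{ active}}w_{cd}^{\,i}\,E_{a_{cd}}(y)\,\hat f_d(y).$$

We evaluate (6) in four steps.

1. **Build $\Psi$.** Compute all $\hat f_d$ and all rows of $\Psi$ by full transforms. By (4), this takes time $\tilde O(m|\Sigma|U)=\tilde O(n^{1/100}U)$.

2. **Build $\Phi$ and the $F_c$.** Apply Lemma 8 to every active pair, storing each $F_c$ as a sparse array. Since $\tau^2/2=4\beta$, (4) and (5) bound the expected time by
$$\tilde O\bigl(nm|\Sigma|+ne^{2\beta L}e^{-4\beta L}U\bigr)=\tilde O\bigl(n^{1.01}+nUe^{-2\beta L}\bigr).$$

3. **Evaluate the first term.** The product $\Phi\Psi$ has dimensions $n\times U$ and inner dimension at most $n^{1/100}$. We need at most $nUe^{-\beta L}$ of its entries, and $e^{\beta L}=n^{\Omega(1)}$. Lemma 5 computes them in time $\tilde O(n^{1-\delta_1}U)$ for a constant $\delta_1>0$.

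4. **Evaluate the second term.** For each $c$, compute $\Delta F_c$ on ${\downarrow}Q_c$ by Lemma 4. By Lemma 7, the total time is $\tilde O(nUe^{-\delta_2L})$ for a constant $\delta_2>0$.

Since $L=\Theta(\log n)$ and $U\ge n$, each cost is $\tilde O(n^{1-\delta}U)$ for some $\delta>0$ depending only on $t$. This proves the claim. ∎

Run $\tilde O(U/\nu)$ trials for each group. Report $(c,s)$ if it is ever accepted. By Section 4, all answers are correct with high probability. By (3), the expected total time is
$$\tilde O\Bigl(\frac nm\cdot\frac U\nu\cdot n^{1-\delta}U\Bigr)=\tilde O(Nn^{2-\delta}).$$

For a worst-case bound, abort a run after four times this expected-time bound, and take the union of the reports from $O(\log n)$ independent runs. Any positive $\varepsilon_t<\min(\delta,1)$ absorbs the logarithmic factors. This proves Theorem 3. ∎

For the statement about trees, we also need the following form of a result of [3].

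**Proposition 10.** Fix an integer $t\ge1$ and let $N=n^t$. Let $W,T,S$ be nonempty sets of at most $N$ integers each, with $|W||T|\le nN$. For some $\varepsilon>0$ depending only on $t$, we can decide whether $(W+T)\cap S\ne\emptyset$ in time $O(Nn^{1-\varepsilon})$.

*Proof.* Split $W$ into $O(n/m)$ parts $W'$ of size at most $\lfloor mN/|T|\rfloor$. Each $W'\times T$ is admissible.

For one trial and one pair $(i,j)$, define $f$ on $A$ and $f'$ on $A'$ by
$$f(a)=\sum_{w\in W':\,h_1(w)=a}w^i,\qquad f'(a')=\sum_{x\in T:\,h_2(x)=a'}x^j,$$
and extend both by zero. By Lemma 6, the moments are the values of $\Delta(\hat f\cdot\widehat{f'})$ on $Q=h_3(S)\cap Z$.

Three applications of Lemma 4 compute these values in time $\tilde O(N+|{\downarrow}Q|)$. By (1) and Lemma 7, this is $\tilde O(Un^{-\delta})$ for some $\delta>0$. The total time is
$$\tilde O\bigl((n/m)(U/\nu)\,Un^{-\delta}\bigr)=\tilde O(Nn^{1-\delta}).\qquad∎$$

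## 6. Exact-weight subgraphs

We first pass to the partite problem by color-coding [9], as in [1]. Assign each host vertex independently and uniformly to one of $k$ classes $V_v$, indexed by $v\in V(H)$. A fixed copy of $H$ has every vertex in its corresponding class with probability at least $k^{-k}$. Hence $O(\log n)$ repetitions suffice.

Pad each class to $n$ vertices. Give missing edges a polynomially bounded weight large enough that any copy using one exceeds the target. We must now choose one vertex from each class so that the edges corresponding to $E(H)$ have the target weight.

**Proof of Theorem 1.** Choose $u\in X$ and $v\in Y$ so that $uv$ is the only possible edge between $X$ and $Y$. Put $O=V(H)\setminus(X\cup Y)$. Enumerate the $n^{k-2t-2}$ assignments to $O$.

Fix one assignment. Let $r$ be the target minus the weight of the edges inside $O$. For an assignment $\mathbf x$ to $X$, let $F(\mathbf x)$ be the total weight of the edges inside $X$ and between $X$ and $O$. Define $G(\mathbf y)$ in the same way for $Y$. For $c\in V_u$ and $d\in V_v$, set
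$$S_c=\{r-F(\mathbf x):\mathbf x_u=c\},\qquad T_d=\{G(\mathbf y):\mathbf y_v=d\}.$$
Let $w_{cd}$ be the weight of the edge $cd$ if $uv\in E(H)$, and zero otherwise.

Each set has size at most $n^t$, and all of them can be built in time $\tilde O(n^{t+1})$. The assignment to $O$ extends to a solution exactly when $S_c\cap(w_{cd}+T_d)\ne\emptyset$ for some $c,d$. Theorem 3 decides this in time $O(n^{t+2-\varepsilon_t})$.

The total time is $\tilde O(n^{k-t-\varepsilon_t})$. Decreasing $\varepsilon_t$ slightly removes the logarithmic factors. ∎

**Proof of Corollary 2.**

*Paths.* For even $k\ge4$, let $X$ and $Y$ be the two halves of the path. Theorem 1 applies with $t=k/2-1$.

*Cycles.* For odd $k\ge5$, set one vertex aside, and let $X$ and $Y$ be the halves of the remaining path. Theorem 1 applies with $t=(k-3)/2$.

*Trees.* Take an optimal separator with $t:=|H_1|<|H_2|$. Then $\gamma(H)=k-t$. A tree on at least three vertices has two nonadjacent vertices, so $t\ge1$. Choose $Y\subseteq H_2$ with $|Y|=t+1$.

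Suppose first that $H[Y]$ is connected. Since $H$ is connected, some vertex $u\notin Y$ has a neighbor in $Y$, and necessarily $u\notin H_1$. Since $H$ is acyclic, $u$ has exactly one neighbor in $Y$. Apply Theorem 1 to $X=H_1\cup\{u\}$ and $Y$.

Otherwise, partition $Y$ into nonempty sets $Y_1,Y_2$ with no edge between them. Enumerate the $n^{k-2t-1}$ assignments to the vertices outside $H_1\cup Y$. For each assignment, the remaining weight is a sum of three independent contributions, from $Y_1$, $Y_2$ and $H_1$. Their sets of possible values have sizes at most $n^{|Y_1|}$, $n^{|Y_2|}$ and $n^t$. Since $|Y_1|,|Y_2|\le t$ and $|Y_1|+|Y_2|=t+1$, Proposition 10 decides each instance in time $O(n^{t+1-\varepsilon})$.

In both cases the total time is $O(n^{\gamma(H)-\varepsilon})$ for some $\varepsilon>0$. ∎

**Longer weights.** Suppose the weights and the target have $\lambda\le n^{O(1)}$ bits. Reduce them modulo a random prime of sufficiently large polynomial size. By a union bound over the at most $n^k$ copies of $H$, with high probability no copy of the wrong weight becomes congruent to the target. Only $O(|E(H)|)$ integer targets then need to be tested. All our bounds for Exact-Weight-$H$ therefore extend to such weights, with an additive cost of $\tilde O(n^2\lambda)$ and two-sided error.
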